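\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}

\title{A short proof of the error exponent formula for variable-length
coding over finite-state Markov channels with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variable-length block coding with feedback is considered over finite-state
Markov channels whose state is causally known at both ends. Como, Y\"uksel
and Tatikonda showed that the reliability function of these channels is
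$D(1-R/C)$. A short, self-contained proof of their theorem is given under the
same hypotheses. The converse follows the posterior probability $\rho$ of the
transmitted message: $\log\rho$ grows at mean rate at most $C$, and
$-\log(1-\rho)$ at mean rate at most $D$. No reduction to hypothesis testing
is needed, and the memory of the channel costs only an additive constant. The
direct part uses only Markov's inequality and the ergodic theorem for finite
Markov chains.
\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a discrete memoryless channel (DMC) unchanged
\cite{Shannon56}, but it can greatly improve reliability if the length of the
transmission may depend on the channel outputs. Burnashev \cite{Burnashev}
determined the best error exponent of a DMC in this setting. Como, Y\"uksel
and Tatikonda \cite{CYT} extended his result to finite-state Markov channels
(FSMCs) with intersymbol interference, when both terminals observe the state
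causally. They found the reliability function
\begin{equation}\label{EB}
E_B(R)=D\Big(1-\frac RC\Big),\qquad 0<R<C .
\end{equation}
Here the capacity $C$ and the coefficient $D$ are the largest stationary
averages of a mutual information and of a Kullback--Leibler divergence,
respectively. The purpose of this paper is to give a simpler proof of this
theorem.

For DMCs, Burnashev's converse patches together two submartingales, built from
the posterior entropy and from its logarithm. These two quantities also
underlie the later converses for cost constraints \cite{NG}, for unifilar
channels \cite{AW} and for channels with unobserved states \cite{HAP}.
Yamamoto and Itoh \cite{YI} simplified the direct part by alternating a
communication phase with a confirmation phase. The simplest earlier converse
known to us is that of Berlin, Nakibo\u{g}lu, Rimoldi and Telatar \cite{BNRT}.
They stop when some message first becomes very likely, and apply Fano's
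inequality at that time. They then split the messages into two sets, neither
of which is too unlikely, and bound the duration of a sequential test between
the two sets.

The converse in \cite{CYT} follows \cite{BNRT}. The memory of the channel then
leads to two control problems with random horizons. These are solved
asymptotically by means of occupation measures, the Hoeffding--Azuma
inequality and a semicontinuity argument, and one must also show that both
horizons diverge in probability. The direct part in \cite{CYT} invokes the
coding theorem for FSMCs \cite{TM} and results on hypothesis testing for
Markov chains.

The present proof keeps the intermediate stopping time of \cite{BNRT}, with its
Fano and overshoot estimates, and the protocol of \cite{YI}. It makes three
simplifications.
\begin{itemize}
\item The partition of the messages and the sequential test are removed. We
follow $-\log(1-\rho)$, where $\rho$ is the posterior probability of the
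message actually sent. Bayes' rule bounds its drift and Jensen's inequality
bounds its final value. This shortens the converse even for DMCs.
\item The asymptotic control theory is removed. Adding a fixed function of the
state makes the drift at most $C$, or at most $D$, at every step, and such a
bound can be summed between any two stopping times.
\item No coding theorem or large deviations result is invoked. The error bound
for the protocol holds for every codebook, so random coding is needed only to
control the mean duration. One test serves for both finite and infinite $D$.
\end{itemize}

Several of the ingredients are known. The drift of the log-odds
$\log(\rho/(1-\rho))$ is the extrinsic Jensen--Shannon divergence, which
Naghshvar, Javidi and Wigger \cite{NJW} used to analyze coding schemes. Yavas
\cite{Yavas} uses a potential with the same drift as $-\log(1-\rho)$, together
with R\'enyi entropy, in a longer argument that gives a second-order converse
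for DMCs. The estimate we use at the decoding time is the nearest neighbor
inequality of Cover and Hart \cite{CH}. The function of the state is the
relative value function of dynamic programming, which we obtain by Howard's
policy improvement argument \cite{Howard}; optimality equations of this kind
are applied to feedback capacity in \cite{TM}. The random coding estimate is
Shannon's \cite{Shannon57}.

Section~\ref{s2} describes the model and states the theorem. Section~\ref{s3}
shows how much two functions of the posterior must grow during a transmission.
Section~\ref{s4} bounds the speed of this growth and completes the converse.
Section~\ref{s5} proves the direct part, Section~\ref{s6} evaluates the
constants in an example, and Section~\ref{s7} concludes. The two lemmas are
proved in the appendices.

\section{The problem and the main result}\label{s2}

\subsection{Ergodic Markov channels}

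The input alphabet $\mc X$, the output alphabet $\mc Y$ and the state space
$\mc S$ are finite. We write $\mc P(\mc X)$ for the set of probability
distributions on $\mc X$, and identify $x\in\mc X$ with the point mass
$\delta_x$. Logarithms are natural, and $\KL$ denotes the Kullback--Leibler
divergence.

\begin{definition}
A \emph{Markov channel} consists of a law for the initial state and a kernel
$P(z|s,x)$. The kernel gives the probability of the pair $z=(s_+,y)$ of next
state and output, when the state is $s$ and the input is $x$.
\end{definition}

For $u\in\mc P(\mc X)$ put $P(z|s,u):=\sum_xu(x)P(z|s,x)$, and let
$P_S(s_+|s,u)$ be the marginal of the next state. A \emph{policy} is a map
$\pi:\mc S\to\mc P(\mc X)$. It induces the transition matrix
$Q_\pi(s,s_+):=P_S(s_+|s,\pi(s))$. As in \cite{CYT}, we assume the following
throughout.

\begin{assumption}
The matrix $Q_f$ is irreducible for each map $f:\mc S\to\mc X$.
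\end{assumption}

Every $Q_\pi$ dominates a positive multiple of some $Q_f$, so it is irreducible
too. It therefore has a unique invariant distribution $\mu_\pi$, and
$\mu_\pi(s)>0$ for all $s$. Since limits of invariant distributions are
invariant, uniqueness also makes $\mu_\pi$ continuous in $\pi$.

\subsection{Capacity and Burnashev coefficient}

The mutual information cost and the capacity are
\begin{equation}\label{Cdef}
c(s,u):=\sum_xu(x)\KL\big(P(\cdot|s,x)\,\|\,P(\cdot|s,u)\big),\qquad
C:=\max_{\pi:\mc S\to\mc P(\mc X)}\sum_s\mu_\pi(s)\,c(s,\pi(s)).
\end{equation}
The maximum exists by continuity and compactness. The divergence cost and the
Burnashev coefficient are
\begin{equation}\label{Ddef}
d(s,x):=\max_{x'\in\mc X}\KL\big(P(\cdot|s,x)\,\|\,P(\cdot|s,x')\big),\qquad
D:=\max_{f:\mc S\to\mc X}\sum_s\mu_f(s)\,d(s,f(s)).
\end{equation}
In \cite{CYT}, $D$ is written both in this way and as a supremum over
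randomized inputs. The two forms agree, as is checked after
Lemma~\ref{bellman}.

Since every $\mu_f$ is strictly positive, $D=0$ would force the laws
$P(\cdot|s,x)$, $x\in\mc X$, to coincide for each $s$. Thus $C>0$ implies
$D>0$. For the same reason, $D<\infty$ if and only if these laws have a common
support for each $s$. In that case we extend $d$ linearly, by
$d(s,u):=\sum_xu(x)d(s,x)$.

\subsection{Encoders, decoders, and main result}

Let $S_t$, $X_t$, $Y_t$ be the state, input and output at time $t\ge1$, and put
$Z_t:=(S_{t+1},Y_t)$. For $t\ge0$, the decoder's information at time $t$ and
the feedback information at time $t+1$ are, respectively,
\[
\mc F_t:=\sigma(S_1^t,Y_1^t),\qquad
\mc G_t:=\sigma(S_1^{t+1},Y_1^t)=\sigma(S_1,Z_1^t).
\]
They satisfy $\mc F_t\subseteq\mc G_t\subseteq\mc F_{t+1}$.

\begin{definition}
A \emph{variable-length block-coding scheme} consists of a message set
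$\mc W=\{1,\dots,M\}$, encoding maps
$\phi_t:\mc W\times\mc S^t\times\mc Y^{t-1}\to\mc X$ for $t\ge1$, a stopping
time $T$ of $(\mc F_t)$, and an $\mc F_T$-measurable decision $\Psi\in\mc W$.
\end{definition}

The message $W$ is uniform on $\mc W$ and independent of $S_1$. The input is
$X_t=\phi_t(W,S_1^t,Y_1^{t-1})$. Given $W$ and $\mc G_{t-1}$, the pair $Z_t$
has law $P(\cdot|S_t,X_t)$. The error probability of the scheme is
$p_e:=\P(\Psi\ne W)$, and its rate is $(\log M)/\E[T]$.

\begin{theorem}[{\cite[Theorem 1]{CYT}}]\label{main}
Let $0<R<C$.
\begin{enumerate}
\item If a sequence of schemes satisfies
\begin{equation}\label{constr}
\lim_np_{e,n}=0,\qquad\liminf_n\frac{\log M_n}{\E[T_n]}\ge R,
\end{equation}
then $\displaystyle\limsup_n\frac{-\log p_{e,n}}{\E[T_n]}\le E_B(R)$.
\item There is a sequence of schemes satisfying \eqref{constr} for which
$\displaystyle\lim_n\frac{-\log p_{e,n}}{\E[T_n]}=E_B(R)$ if $D<\infty$, and
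$p_{e,n}=0$ for every $n$ if $D=\infty$.
\end{enumerate}
\end{theorem}

\section{Bounds on the posterior of the transmitted message}\label{s3}

Part 1 is trivial when $D=\infty$. In Sections~\ref{s3} and~\ref{s4} we
therefore assume $D<\infty$, and we fix a scheme with $M\ge2$ and
$\E[T]<\infty$. Let $\lambda$ be the smallest positive entry of the kernel
$P$. The common support property gives, almost surely,
\begin{equation}\label{lambda}
\lambda\le P(Z_t|S_t,u)\le1\qquad\text{for all }t\text{ and all }
u\in\mc P(\mc X).
\end{equation}

\subsection{Growth in one step}

Let $\rho_t(w):=\P(W=w\,|\,\mc G_t)$, and let $U_t\in\mc P(\mc X)$ be the
conditional law of $X_t$ given $\mc G_{t-1}$. The converse concerns the two
processes
\[
A_t:=\log\rho_t(W),\qquad B_t:=-\log\big(1-\rho_t(W)\big),\qquad t\ge0 .
\]

\begin{lemma}\label{drift}
Almost surely $A_t$ and $B_t$ are finite, their increments are at most
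$\log(1/\lambda)$ in absolute value, and
\[
\E[A_t-A_{t-1}\,|\,\mc G_{t-1}]=c(S_t,U_t),\qquad
\E[B_t-B_{t-1}\,|\,\mc G_{t-1}]\le d(S_t,U_t).
\]
\end{lemma}
\begin{proof}
This is Bayes' rule; the computation is in Appendix~\ref{appA}.
\end{proof}

\subsection{Growth over a transmission}

Fix $0<\delta<1/2$. Following \cite{BNRT}, let
\[
\tau:=\min\Big\{T,\ \inf\{t\ge0:\max_w\rho_t(w)\ge1-\delta\}\Big\}.
\]
Both $\tau$ and $T$ are finite stopping times of $(\mc G_t)$. Hence
$\rho_\tau$ and $\rho_T$ are the conditional laws of $W$ given $\mc G_\tau$ and
$\mc G_T$.

\begin{theorem}\label{growth}
The error probability $p_e$ is positive, and
\begin{align}
\E[A_\tau-A_0]&\ge(1-\delta-p_e)\log M-\log2,\label{growA}\\
\E[B_T-B_\tau]&\ge\log\frac{\lambda\delta}{2p_e}.\label{growB}
\end{align}
\end{theorem}

\begin{proof}
Guess $W$ at time $\tau$ as follows. If some message has posterior at least
$1-\delta$, choose it. Otherwise $\tau=T$, and we choose $\Psi$. This guess
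$\hat W$ is $\mc G_\tau$-measurable, and $\P(\hat W\ne W)\le\delta+p_e$. By
Fano's inequality \cite{CT},
\[
-\E[A_\tau]=H(W\,|\,\mc G_\tau)\le\log2+\P(\hat W\ne W)\log M .
\]
Since $A_0=-\log M$, this proves \eqref{growA}.

At time $T$ we have
\[
\E\big[e^{-B_T}\,\big|\,\mc G_T\big]=1-\sum_w\rho_T(w)^2
\le1-\rho_T(\Psi)^2\le2\big(1-\rho_T(\Psi)\big)
=2\,\P(\Psi\ne W\,|\,\mc G_T).
\]
Thus $0<\E[e^{-B_T}]\le2p_e$, and Jensen's inequality gives
$\E[B_T]\ge-\log(2p_e)$. On the other hand, $B_t\le-\log\delta$ for $t=0$ and
for all $t<\tau$. One more step adds at most $\log(1/\lambda)$, so
$B_\tau\le-\log(\lambda\delta)$. This proves \eqref{growB}.
\end{proof}

\section{Average costs between stopping times}\label{s4}

We now show that the costs in Lemma~\ref{drift} accumulate at rates at most $C$
and $D$, up to an additive constant. In this section $(g,G)$ stands for either
$(c,C)$ or $(d,D)$.

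\subsection{A one-step inequality and its sum}

\begin{lemma}\label{bellman}
There is a function $h:\mc S\to\mathbb R$, depending only on the channel and on
$g$, such that
\begin{equation}\label{bell}
g(s,u)+\sum_{s_+}P_S(s_+|s,u)\,h(s_+)-h(s)\le G
\qquad\text{for all }s\in\mc S,\ u\in\mc P(\mc X).
\end{equation}
\end{lemma}
\begin{proof}
The function $h$ solves the Poisson equation of an optimal policy; see
Appendix~\ref{appB}.
\end{proof}

Write $K_g:=\max h-\min h$. We note in passing that averaging \eqref{bell}
against $\mu_\pi$, with $u=\pi(s)$, gives $\sum_s\mu_\pi(s)d(s,\pi(s))\le D$
for every policy $\pi$. By convexity, the cost
$\sup_{u'}\KL(P(\cdot|s,u)\|P(\cdot|s,u'))$ used in \cite{CYT} is at most
$d(s,u)$, with equality at point masses. So allowing randomized inputs in
\eqref{Ddef} does not change $D$.

\begin{theorem}\label{speed}
Let $(V_t)$ be a process with uniformly bounded increments such that
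$\E[V_t-V_{t-1}\,|\,\mc G_{t-1}]\le g(S_t,U_t)$ for all $t\ge1$. If
$\sigma\le\sigma'$ are stopping times of $(\mc G_t)$ and $\E[\sigma']<\infty$,
then
\[
\E[V_{\sigma'}-V_\sigma]\le G\,\E[\sigma'-\sigma]+K_g .
\]
\end{theorem}

\begin{proof}
Put $\tilde V_t:=V_t+h(S_{t+1})$. Given $\mc G_{t-1}$, the state $S_{t+1}$ has
law $P_S(\cdot|S_t,U_t)$. So \eqref{bell} gives
$\E[\tilde V_t-\tilde V_{t-1}\,|\,\mc G_{t-1}]\le G$. The event
$\{\sigma<t\le\sigma'\}$ belongs to $\mc G_{t-1}$, and hence
\[
\E[\tilde V_{\sigma'}-\tilde V_\sigma]
=\sum_{t\ge1}\E\big[\mathbf 1_{\{\sigma<t\le\sigma'\}}
(\tilde V_t-\tilde V_{t-1})\big]\le G\,\E[\sigma'-\sigma].
\]
Sum and expectation may be exchanged because the increments are bounded and
$\E[\sigma']<\infty$. Replacing $\tilde V$ by $V$ changes the left side by at
most $K_g$.
\end{proof}

\subsection{Proof of Part 1 of Theorem \ref{main}}

By Lemma~\ref{drift}, Theorem~\ref{speed} applies to $A$ between $0$ and
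$\tau$, and to $B$ between $\tau$ and $T$. Together with Theorem~\ref{growth},
it gives
\[
(1-\delta-p_e)\log M-\log2\le C\,\E[\tau]+K_c,\qquad
\log\frac{\lambda\delta}{2p_e}\le D\,\E[T-\tau]+K_d .
\]
Dividing by $C$ and by $D$ and adding, we obtain
\begin{equation}\label{converse}
\frac{(1-\delta-p_e)\log M}{C}+\frac{-\log p_e}{D}\le\E[T]+\kappa_\delta,
\end{equation}
where
\[
\kappa_\delta:=\frac{K_c+\log2}{C}+\frac{K_d+\log(2/(\lambda\delta))}{D}
\]
does not depend on the scheme.

Now take a sequence of schemes satisfying \eqref{constr}. For large $n$ the
rate is positive, so $M_n\ge2$ and $\E[T_n]<\infty$, and \eqref{converse}
applies. Since $p_{e,n}\to0$, it shows that $\E[T_n]\to\infty$. Dividing
\eqref{converse} by $\E[T_n]$ then gives
\[
\limsup_n\frac{-\log p_{e,n}}{\E[T_n]}\le D\Big(1-(1-\delta)\frac RC\Big).
\]
Letting $\delta\to0$ proves Part 1.\qed

\section{A scheme attaining the exponent}\label{s5}

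In this section $D$ may be infinite, in which case $E_B(R)=\infty$; we set
$e^{\infty}=\infty$ and $e^{-\infty}=0$. Let $\pi^*$ attain $C$ in
\eqref{Cdef}, let $f_0$ attain $D$ in \eqref{Ddef}, and let $f_1(s)$ attain the
maximum defining $d(s,f_0(s))$.

We use the ergodic theorem for finite irreducible Markov chains
\cite[Theorem 1.10.2]{Norris}: from any initial state, the frequency of visits
to each state converges almost surely to its invariant probability. Suppose
that each input $X_t$ has law $\pi(S_t)$ given the past. Then $(S_t,X_t,Z_t)$
is a Markov chain on the triples with $[\pi(s)](x)P(z|s,x)>0$, and it is
irreducible because $Q_\pi$ is. So, almost surely,
\begin{equation}\label{ergodic}
\text{the frequency of }(s,x,z)\text{ converges to }
\mu_\pi(s)\,[\pi(s)](x)\,P(z|s,x).
\end{equation}

Given $0<R<C$, $\eps>0$ and $n\ge1$, set
\[
M:=\lceil e^{nR}\rceil,\qquad
m:=\Big\lceil(1+\eps)n\frac RC\Big\rceil,\qquad
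k:=\Big\lceil(1+\eps)n\Big(1-\frac RC\Big)\Big\rceil .
\]
A \emph{codebook} is an array of inputs $\xi_t(w,s)$, indexed by $t\ge1$,
$w\in\mc W$ and $s\in\mc S$, with $\xi_t(w,s)$ in the support of $\pi^*(s)$. As
in \cite{YI}, time is divided into epochs. Each epoch has the following two
phases.

\medskip\noindent\textbf{Communication phase.}
For $m$ steps the encoder sends $X_t=\xi_t(W,S_t)$. The tentative decision
$\hat W$ is the smallest $w$ maximizing
\[
\Lambda(w):=\prod_t\frac{P(Z_t|S_t,\xi_t(w,S_t))}{P(Z_t|S_t,\pi^*(S_t))},
\]
where the product runs over this phase. The encoder can compute $\hat W$ from
the feedback.

\medskip\noindent\textbf{Confirmation phase.}
For $k$ steps the encoder sends $f_0(S_t)$ if $\hat W=W$, and $f_1(S_t)$
otherwise. The decision $\hat W$ is \emph{accepted} if
\[
L:=\prod_t\frac{P(Z_t|S_t,f_0(S_t))}{P(Z_t|S_t,f_1(S_t))}\ \ge\ e^{nE_B(R)},
\]
where the product again runs over this phase. Almost surely either all
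numerators or all denominators are positive, so $L\in[0,\infty]$ is well
defined.

\medskip
Let $N$ be the first epoch in which the decision is accepted, let $\Psi$ be
that decision, and put $T:=N(m+k)+1$. The extra step lets the decoder see the
last state: since $\mc G_t\subseteq\mc F_{t+1}$, the time $T$ is a stopping
time of $(\mc F_t)$ and $\Psi$ is $\mc F_T$-measurable.

\begin{proposition}\label{direct}
Fix $0<R<C$ and $\eps>0$. For every large enough $n$ there is a codebook for
which
\[
\E[T]\le(1+2\eps)n,\qquad p_e\le2e^{-nE_B(R)} .
\]
\end{proposition}

\begin{proof}
\emph{Error probability.} Fix any codebook. Condition on $W$ and on a history
leading to a confirmation phase with $\hat W\ne W$. The inputs then follow
$f_1$, so each factor of $L$ has mean at most one given the past, and so does
$L$. By Markov's inequality, $\hat W$ is accepted with conditional probability
at most $e^{-nE_B(R)}$. Summing over epochs,
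\begin{equation}\label{pe}
p_e\le\sum_{j\ge1}\P(N\ge j)\,e^{-nE_B(R)}=\E[N]\,e^{-nE_B(R)} .
\end{equation}

\emph{Duration.} Now draw the entries $\xi_t(w,s)\sim\pi^*(s)$ independently of
each other and of $(W,S_1)$. Consider one epoch, and condition on $W$ and on
everything that precedes the epoch. Each estimate below depends on the past
only through the state in which the phase starts. Since $\mc S$ is finite, the
convergence as $n\to\infty$ is therefore uniform.

In the communication phase the inputs follow $\pi^*$, so
$m^{-1}\log\Lambda(W)\to C$ in probability by \eqref{ergodic}. Put
$\theta:=e^{(1+\eps/2)nR}$. Since $mC\ge(1+\eps)nR$, we have
$\Lambda(W)>\theta$ with probability tending to one. For $w\ne W$, the entries
$\xi_t(w,\cdot)$ of this phase are independent of its states and outputs. Given
those states and outputs, the factors of $\Lambda(w)$ are thus independent with
mean one. By Markov's inequality and the union bound, the probability that some
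$w\ne W$ has $\Lambda(w)\ge\theta$ is at most
$(M-1)/\theta\le e^{-\eps nR/2}$. Hence $\hat W=W$ with probability tending to
one.

Given $\hat W=W$, the inputs in the confirmation phase follow $f_0$. If
$D<\infty$, then $k^{-1}\log L\to D$ in probability by \eqref{ergodic}, while
$kD\ge(1+\eps)nE_B(R)$. If $D=\infty$, some pair $(s,z)$ has
$P(z|s,f_0(s))>0=P(z|s,f_1(s))$. By \eqref{ergodic} this pair occurs with
probability tending to one, and then $L=\infty$. In both cases $\hat W$ is
accepted with probability tending to one.

So there are numbers $\eta_n\to0$ such that each epoch, given the past, ends
without acceptance with probability at most $\eta_n$. It follows that
$\E[N]\le1/(1-\eta_n)$ on average over codebooks, and therefore for at least
one codebook. For that codebook $\E[T]\le((1+\eps)n+2)/(1-\eta_n)+1$. Together
with \eqref{pe}, this gives both claims for large $n$.
\end{proof}

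\begin{proof}[Proof of Part 2 of Theorem~\ref{main}]
For each $j\ge1$ take the scheme of Proposition~\ref{direct} with $\eps=1/j$
and a large enough $n=n_j\ge j$. Its rate is at least $R/(1+2/j)$ and its error
probability is at most $2e^{-n_jE_B(R)}$, so \eqref{constr} holds. If
$D=\infty$, all the error probabilities are zero. If $D<\infty$, then
\[
\liminf_j\frac{-\log p_{e,j}}{\E[T_j]}
\ge\lim_j\frac{n_jE_B(R)-\log2}{(1+2/j)\,n_j}=E_B(R),
\]
and Part 1 gives the matching bound on the upper limit.
\end{proof}

\section{An example}\label{s6}

The constants in \eqref{converse} are explicit once optimal policies are known.
Take $\mc S=\{0,1\}$, as for the two-state channel studied in
\cite[Section 6]{CYT}, and suppose $D<\infty$. Let $\pi$ be optimal for the
cost $g$, and write $\alpha:=Q_\pi(0,1)$, $\beta:=Q_\pi(1,0)$ and
$g_s:=g(s,\pi(s))$. The Poisson equation of Appendix~\ref{appB} reduces to
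$g_0+\alpha(h(1)-h(0))=G$, so
\[
G=\frac{\beta g_0+\alpha g_1}{\alpha+\beta},\qquad
K_g=\frac{|g_0-g_1|}{\alpha+\beta}.
\]
The correction for memory is thus the difference between the costs in the two
states, multiplied by the relaxation time $1/(\alpha+\beta)$. For a DMC one has
$K_c=K_d=0$, and Lemma~\ref{bellman} is not needed.

\section{Conclusions}\label{s7}

We have proved the theorem of \cite{CYT} in full, including channels with
intersymbol interference and the zero-error case. The converse reduces to the
bound \eqref{converse}, which holds for each individual scheme and in which
memory enters only through $C$, $D$ and two additive constants. The argument
relies on the state being finite and known at both ends. When the state is
hidden, the control problem is posed on a space of beliefs, and the linear
algebra behind Lemma~\ref{bellman} no longer applies.

\appendix

\section{Proof for Section \ref{s3}}\label{appA}

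\begin{proof}[Proof of Lemma~\ref{drift}]
Let $x_t(w):=\phi_t(w,S_1^t,Y_1^{t-1})$, so that $X_t=x_t(W)$. Bayes' rule
reads
\begin{equation}\label{bayes}
\rho_t(w)=\rho_{t-1}(w)\,\frac{P(Z_t|S_t,x_t(w))}{P(Z_t|S_t,U_t)} .
\end{equation}
By \eqref{lambda} all posteriors stay positive. Since $M\ge2$, they also stay
below one, so $A_t$ and $B_t$ are finite. Let
\[
U_t':=\sum_{w\ne W}\frac{\rho_{t-1}(w)}{1-\rho_{t-1}(W)}\,\delta_{x_t(w)}
\in\mc P(\mc X)
\]
be the input distribution of the wrong messages. Taking $w=W$ in
\eqref{bayes}, and then summing \eqref{bayes} over $w\ne W$, we get
\[
A_t-A_{t-1}=\log\frac{P(Z_t|S_t,X_t)}{P(Z_t|S_t,U_t)},\qquad
B_t-B_{t-1}=\log\frac{P(Z_t|S_t,U_t)}{P(Z_t|S_t,U_t')} .
\]
The bound on the increments follows from \eqref{lambda}.

Given $W$ and $\mc G_{t-1}$, the quantities $S_t$, $X_t$, $U_t$ and $U_t'$ are
fixed, and $Z_t$ has law $p:=P(\cdot|S_t,X_t)$. Therefore
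\begin{align*}
\E[A_t-A_{t-1}\,|\,W,\mc G_{t-1}]&=\KL\big(p\,\|\,P(\cdot|S_t,U_t)\big),\\
\E[B_t-B_{t-1}\,|\,W,\mc G_{t-1}]&=\KL\big(p\,\|\,P(\cdot|S_t,U_t')\big)
-\KL\big(p\,\|\,P(\cdot|S_t,U_t)\big)\le d(S_t,X_t).
\end{align*}
The inequality holds because $\KL$ is nonnegative and convex in its second
argument. Given $\mc G_{t-1}$, the input $X_t$ has law $U_t$, so averaging over
$W$ gives $c(S_t,U_t)$ and $d(S_t,U_t)$.
\end{proof}

\section{Proof for Section \ref{s4}}\label{appB}

\begin{proof}[Proof of Lemma~\ref{bellman}]
Let $\mc U:=\mc P(\mc X)$ if $g=c$, and $\mc U:=\mc X$ if $g=d$. It suffices to
prove \eqref{bell} for $u\in\mc U$, because for $g=d$ its left side is affine
in $u$.

Let $\pi:\mc S\to\mc U$ attain the maximum defining $G$. Since $Q_\pi$ is
irreducible, its eigenvalue $1$ is simple. Hence the range of $I-Q_\pi$
consists of all functions with zero $\mu_\pi$-mean, and the Poisson equation
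\[
h(s)-(Q_\pi h)(s)=g(s,\pi(s))-G,\qquad s\in\mc S,
\]
has a solution $h$. Let $\Delta(s,u)$ be the left side of \eqref{bell} minus
$G$, so that $\Delta(s,\pi(s))=0$ for all $s$.

Fix $s\in\mc S$ and $u\in\mc U$. Let $\pi'$ equal $u$ at $s$ and agree with
$\pi$ elsewhere. Then
\[
\mu_{\pi'}(s)\,\Delta(s,u)=\sum_{r\in\mc S}\mu_{\pi'}(r)\,\Delta(r,\pi'(r))
=\sum_{r\in\mc S}\mu_{\pi'}(r)\,g(r,\pi'(r))-G\le0 .
\]
The terms containing $h$ cancel because $\mu_{\pi'}$ is invariant for
$Q_{\pi'}$, and the inequality is the definition of $G$. As
$\mu_{\pi'}(s)>0$, we conclude that $\Delta(s,u)\le0$.
\end{proof}

\end{document}
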